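\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\hD}{\widehat{D}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\title{A Short Proof of the Quadratic Bound on the Gap between\\ Tolerant and Non-tolerant Distribution Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tester for a property of distributions must accept the distributions that have the property and reject those that are far from it. A tolerant tester must also accept those that are close. Chakraborty, Fischer, Ghosh, Mishra and Sen proved that, for label-invariant properties, tolerance increases the sample complexity at most quadratically, up to logarithmic factors.

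We give a short, self-contained proof of their theorem. It rests on the observation that $\Lambda$ samples cannot tell apart, up to relabeling, two distributions whose $\ell_\infty$ distance is at most $1/(3\Lambda^2)$. The tolerant tester makes a single check on the empirical distribution, and the only tail bound in its analysis is Markov's inequality. The proof also removes the logarithmic factors and improves the dependence on the slack in the proximity parameters from cubic to linear.
\end{abstract}

\section{Introduction}

Let $\cP$ be a set of distributions over $\Omega=[n]$, and suppose that we can draw independent samples from an unknown distribution $D$ over $\Omega$. In \emph{non-tolerant} testing we must decide whether $D\in\cP$ or $D$ is far from $\cP$ in $\ell_1$ distance. In \emph{tolerant} testing the first alternative is only that $D$ is close to $\cP$. The second task can be much harder. For suitable constant proximity parameters, uniformity can be tested with $\Oh(\sqrt n)$ samples~\cite{Pan08}, while its tolerant version needs $\Omega(n/\log n)$ samples~\cite{VV11}.

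Chakraborty, Fischer, Ghosh, Mishra and Sen~\cite{CFGMS} showed that this example is essentially the worst one among \emph{label-invariant} properties, those preserved by all permutations of $\Omega$. They proved that if $\Lambda$ samples suffice to distinguish members of such a property from $\eps$-far distributions, then
\begin{equation}\label{eq:old}
\Oh\left(\frac{1}{(\gamma_2-\gamma_1)^3}\cdot\min\{\Lambda^2\log^2\Lambda,\ n\}\right)
\end{equation}
samples suffice to distinguish $\gamma_1$-close distributions from $(\gamma_2+\eps)$-far ones. The purpose of this paper is to give a simpler proof.

\subsection{Our results}

We state the results informally here, for constant proximity parameters.

\begin{theo}[Informal]\label{thm:main-inf}
If a label-invariant property of distributions over $[n]$ has a non-tolerant tester that draws $\Lambda$ samples, then it has a tolerant tester that draws $\Oh(\min\{\Lambda^2,n\})$ samples.
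\end{theo}

The formal version, Theorem~\ref{thm:main}, has the same hypothesis and proximity parameters as the theorem of~\cite{CFGMS}. It replaces \eqref{eq:old} by the smaller bound
\[
\Oh\left(\min\left\{\frac{\Lambda^2}{\gamma_2-\gamma_1},\ \frac{n}{(\gamma_2-\gamma_1)^2}\right\}\right).
\]
By the example of uniformity, the dependence on $\Lambda$ is optimal up to a factor of $\Oh(\log\Lambda)$. The computational version of the theorem, also due to~\cite{CFGMS}, follows with the new sample bound.

\begin{theo}[Informal]\label{thm:lp-inf}
If in addition the property is given by a system of linear inequalities, then the tolerant tester runs in time polynomial in $n$ and in the size of the system.
\end{theo}

\subsection{Related works}

Distribution testing goes back to Goldreich and Ron~\cite{GR00} and to Batu, Fortnow, Rubinfeld, Smith and White~\cite{BFRSW}. Tolerant testing was introduced by Parnas, Ron and Rubinfeld~\cite{PRR06}. Canonne, Jain, Kamath and Li~\cite{CJKL22} determined the cost of tolerance for identity testing, up to a logarithmic factor. In the dense graph model, Fischer and Newman~\cite{FN07} showed that testability implies tolerant testability, and Carenini and Seth~\cite{CS26} recently obtained this with a polynomial loss.

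The closest work is~\cite{CFGMS}, which contains the only earlier proof of the quadratic bound that we know of.\footnote{Our comparisons and statement numbers refer to the arXiv version of~\cite{CFGMS}.} The idea of extracting a structural fact about $\cP$ from the existence of a tester, by a birthday argument at the scale $1/\Lambda^2$, is theirs. Their Lemma~4.3 says that a member of $\cP$ and a far distribution cannot agree exactly on all elements of mass $\Omega(1/\Lambda^2)$. Our Lemma~\ref{lem:infty} is a robust form of that statement. Accepting when some member of the property fits the observed frequencies is also the approach of~\cite{CFGMS}, and before that of the canonical tester of Valiant~\cite{Val11}.

The remaining tools are standard. Random relabeling makes a tester depend only on the collisions among its samples~\cite{BFRSW,Gol17}. We also use the maximal coupling of two distributions, and the folklore bound on the $\ell_2$ error of the empirical distribution (see~\cite{Can20}). Comparing a candidate with the empirical distribution on a family of sets is the classical minimum distance method (see~\cite{DL01}).

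\paragraph*{Organization of the paper.}
We fix notation in Section~\ref{sec:pre} and outline the argument in Section~\ref{sec:overview}. The whole proof of Theorem~\ref{thm:main-inf} is in Section~\ref{sec:main}. Section~\ref{sec:lp} derives Theorem~\ref{thm:lp-inf}.

\section{Notation and definitions}\label{sec:pre}

All distributions are over $\Omega=[n]$ and are viewed as vectors in $\R^n$. For $S\subseteq\Omega$ we write $D(S)=\sum_{x\in S}D(x)$. If $D$ and $Q$ are distributions, $A=\{x: D(x)>Q(x)\}$ and $B=\{x:D(x)<Q(x)\}$, then
\begin{equation}\label{eq:tv}
\tfrac12\|D-Q\|_1=D(A)-Q(A)=Q(B)-D(B)=\max_{S\subseteq\Omega}|D(S)-Q(S)|.
\end{equation}

\begin{defi}[Property and distance]
A \emph{property} $\cP$ is a non-empty closed set of distributions, and $\dist(D,\cP)=\min_{P\in\cP}\|D-P\|_1$. We call $D$ \emph{$\gamma$-close} to $\cP$ if $\dist(D,\cP)\le\gamma$, and \emph{$\eps$-far} from $\cP$ if $\dist(D,\cP)\ge\eps$.
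\end{defi}

\begin{defi}[Label-invariant property]
For a permutation $\sigma$ of $\Omega$, let $D_\sigma$ be the distribution of $\sigma(X)$ for $X\sim D$. A property $\cP$ is \emph{label-invariant} if $P_\sigma\in\cP$ for all $P\in\cP$ and all $\sigma$. In that case $\dist(D_\sigma,\cP)=\dist(D,\cP)$ for all $D$ and $\sigma$.
\end{defi}

\begin{defi}[$(\gamma,\eps)$-tester]
Let $0\le\gamma<\eps\le2$. A \emph{$(\gamma,\eps)$-tester} for $\cP$ is a randomized algorithm that draws independent samples from $D$, accepts with probability at least $2/3$ if $D$ is $\gamma$-close to $\cP$, and rejects with probability at least $2/3$ if $D$ is $\eps$-far from $\cP$. Its \emph{sample complexity} is the maximum number of samples that it draws.
\end{defi}

\section{Overview of the proof}\label{sec:overview}

The proof in~\cite{CFGMS} separates heavy elements from light ones. Its tester finds the heavy elements in one round of sampling and estimates their masses in a second. The analysis uses several Chernoff bounds, a rearrangement inequality, and two auxiliary distributions, which serve to reach the exact agreement that the structural lemma requires. Large values of $\Lambda$ are handled by a separate algorithm.

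We never identify heavy elements. A coupling shows that a tester with $\Lambda$ samples cannot notice a change of $\tau=1/(3\Lambda^2)$ in the mass of \emph{every} element, heavy or light. So when $D$ is compared with a member of $\cP$, a discrepancy of $\tau|S|$ on a set $S$ can be ignored. With $m$ samples, the empirical distribution errs by $\Oh(\sqrt{|S|/m})$ on all sets $S$ at once. By the AM--GM inequality, this is at most $\tau|S|+\Oh(1/(\tau m))$. Hence $m=\Oh(1/\tau)=\Oh(\Lambda^2)$ samples are enough.

\section{Tolerant testing of label-invariant properties (Proof of Theorem~\ref{thm:main-inf})}\label{sec:main}

\begin{theo}[Theorem~\ref{thm:main-inf} formalized]\label{thm:main}
Suppose that a label-invariant property $\cP$ has a $(0,\eps)$-tester with sample complexity $\Lambda\ge1$.\footnote{If $\Lambda=0$, then no distribution is $\eps$-far from $\cP$, and the algorithm that always accepts is a tolerant tester.} Let $0\le\gamma_1<\gamma_2$ with $\gamma_2+\eps<2$, and put $\eta=\gamma_2-\gamma_1$. Then $\cP$ has a $(\gamma_1,\gamma_2+\eps)$-tester with sample complexity
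\[
m=\left\lceil\min\left\{\frac{18\Lambda^2}{\eta},\ \frac{48n}{\eta^2}\right\}\right\rceil .
\]
\end{theo}

Throughout this section $\cP$, $\eps$ and $\Lambda$ are as in the theorem, and
\[
\tau=\frac{1}{3\Lambda^2}.
\]
We need two lemmas, both proved in Section~\ref{sec:lemmas}. Only the first uses the non-tolerant tester and label-invariance.

\begin{lem}\label{lem:infty}
If $P\in\cP$ and $Q$ is a distribution with $\|Q-P\|_\infty\le\tau$, then $\dist(Q,\cP)<\eps$.
\end{lem}

\begin{lem}\label{lem:round}
Let $D$ and $P$ be distributions such that $|D(S)-P(S)|\le\frac\gamma2+\tau|S|$ for all $S\subseteq\Omega$. Then there is a distribution $Q$ with $\|Q-P\|_\infty\le\tau$ and $\|D-Q\|_1\le\gamma$.
\end{lem}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:tester}

The tolerant tester has two steps.
\begin{enumerate}
\item Draw $m$ samples from $D$, and let $\hD(x)$ be the fraction of them that equal $x$.
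\item ACCEPT if there is some $P\in\cP$ such that
\begin{equation}\label{eq:test}
|\hD(S)-P(S)|\le\frac{\gamma_1+\gamma_2}{4}+\frac{\tau|S|}{2}\qquad\text{for all }S\subseteq\Omega,
\end{equation}
and REJECT otherwise.
\end{enumerate}

\paragraph*{Sample complexity.}
The tester draws $m$ samples. Since $\eta<2$, we have $m=\Oh(\eta^{-3}\min\{\Lambda^2,n\})$, so the theorem implies the bound \eqref{eq:old}.

\paragraph*{Correctness of the algorithm.}
Each $m\hD(x)$ is binomial, so $\E\|\hD-D\|_2^2=\sum_x D(x)(1-D(x))/m\le1/m$. By Markov's inequality, $\|\hD-D\|_2^2\le3/m$ with probability at least $2/3$. We show that the tester is correct whenever this event occurs. On this event,
\begin{equation}\label{eq:emp}
|\hD(S)-D(S)|\le\sqrt{\frac{3|S|}{m}}\le\frac\eta4+\frac{\tau|S|}{2}\qquad\text{for all }S\subseteq\Omega.
\end{equation}
The first inequality is Cauchy--Schwarz. For the second, if $m\ge48n/\eta^2$ then the square root is at most $\eta/4$. Otherwise $m\ge18\Lambda^2/\eta=6/(\eta\tau)$, so the square root is at most $\sqrt{\eta\tau|S|/2}$, and the AM--GM inequality applies.

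For completeness, let $\|D-P\|_1\le\gamma_1$ with $P\in\cP$. By \eqref{eq:tv}, $|D(S)-P(S)|\le\gamma_1/2$ for all $S$. Adding \eqref{eq:emp} gives \eqref{eq:test}, so the tester accepts.

For soundness, suppose that the tester accepts, and let $P\in\cP$ satisfy \eqref{eq:test}. Adding \eqref{eq:emp} gives $|D(S)-P(S)|\le\gamma_2/2+\tau|S|$ for all $S$. By Lemma~\ref{lem:round}, there is a distribution $Q$ with $\|D-Q\|_1\le\gamma_2$ and $\|Q-P\|_\infty\le\tau$. By Lemma~\ref{lem:infty}, $\dist(Q,\cP)<\eps$. Hence $\dist(D,\cP)<\gamma_2+\eps$, that is, $D$ is not $(\gamma_2+\eps)$-far from $\cP$. \qed

\subsection{Proofs of Lemma~\ref{lem:infty} and Lemma~\ref{lem:round}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:infty}]
We may assume that the $(0,\eps)$-tester always draws exactly $\Lambda$ samples. For $x\in\Omega^\Lambda$, let $a(x)$ be the probability that it accepts $(\sigma(x_1),\dots,\sigma(x_\Lambda))$, where $\sigma$ is a uniformly random permutation of $\Omega$. Say that $x,y\in\Omega^\Lambda$ have the \emph{same pattern} if $x_i=x_j\Leftrightarrow y_i=y_j$ for all $i<j$. In that case $y$ is a relabeling of $x$, and so $a(x)=a(y)$.

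Let $M(z)=\min\{P(z),Q(z)\}$. Draw $\Lambda$ independent pairs $(X_i,Y_i)$ from the maximal coupling of $P$ and $Q$, so that $X_i\sim P$, $Y_i\sim Q$, and $\Pr[X_i=Y_i=z]=M(z)$ for all $z\in\Omega$. Fix $i<j$. The events $X_i=X_j$ and $Y_i=Y_j$ have probabilities $\sum_zP(z)^2$ and $\sum_zQ(z)^2$, and they occur together with probability at least $\sum_zM(z)^2$. So the probability that exactly one of them occurs is at most
\[
\sum_z\left(P(z)^2+Q(z)^2-2M(z)^2\right)=\sum_z|P(z)-Q(z)|\,\bigl(P(z)+Q(z)\bigr)\le2\tau .
\]
By a union bound, $X=(X_1,\dots,X_\Lambda)$ and $Y=(Y_1,\dots,Y_\Lambda)$ have different patterns with probability at most $\binom\Lambda2\cdot2\tau<\frac13$. Therefore $\E\,a(Y)>\E\,a(X)-\frac13$.

Since $P_\sigma\in\cP$ for every $\sigma$, we have $\E\,a(X)\ge\frac23$, and hence $\E\,a(Y)>\frac13$. If $Q$ were $\eps$-far from $\cP$, then so would be every $Q_\sigma$, which would give $\E\,a(Y)\le\frac13$.
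\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
The distributions $Q$ with $\|Q-P\|_\infty\le\tau$ form a compact set that contains $P$. Choose one that minimizes $\|D-Q\|_1$, and let $A=\{x:D(x)>Q(x)\}$ and $B=\{x:D(x)<Q(x)\}$.

Suppose that some $x\in A$ has $Q(x)<P(x)+\tau$ and some $y\in B$ has $Q(y)>P(y)-\tau$. As $Q(y)>D(y)\ge0$, we could move a little mass from $y$ to $x$, stay in the set, and decrease $\|D-Q\|_1$. So either $Q=P+\tau$ on all of $A$, or $Q=P-\tau$ on all of $B$. By \eqref{eq:tv}, $\frac12\|D-Q\|_1$ equals $D(A)-P(A)-\tau|A|$ in the first case and $P(B)-D(B)-\tau|B|$ in the second. Both quantities are at most $\gamma/2$ by hypothesis.
\end{proof}

\section{Efficient testers for linear properties (Proof of Theorem~\ref{thm:lp-inf})}\label{sec:lp}

Following~\cite{CFGMS}, call $\cP$ \emph{linear} if it is the projection of a polyhedron $\{z\in\R^N: Cz\le b\}$ onto the first $n$ coordinates.

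\begin{theo}[Theorem~\ref{thm:lp-inf} formalized]
In the setting of Theorem~\ref{thm:main}, suppose that $\cP$ is linear and that $C,b,\gamma_1,\gamma_2$ are rational. Then the tester runs in time polynomial in $n$, $1/\eta$ and the bit length of $(C,b,\gamma_1,\gamma_2,\Lambda)$.
\end{theo}

\begin{proof}
For any $w\in\R^n$ we have $\max_{S}\sum_{x\in S}w_x=\sum_x\max\{w_x,0\}$. Apply this to $w_x=\pm(\hD(x)-P(x))-\tau/2$. It shows that some $P\in\cP$ satisfies \eqref{eq:test} if and only if the following system, in the variables $z\in\R^N$ and $u,v\in\R^n$, is feasible:
\begin{gather*}
Cz\le b,\qquad u,v\ge0,\qquad \sum_xu_x\le\frac{\gamma_1+\gamma_2}{4},\qquad \sum_xv_x\le\frac{\gamma_1+\gamma_2}{4},\\
-v_x-\frac\tau2\le\hD(x)-z_x\le u_x+\frac\tau2\qquad\text{for all }x\in\Omega .
\end{gather*}
Step~1 draws $\Oh(n/\eta^2)$ samples, and the feasibility of a rational system of linear inequalities can be decided in time polynomial in its bit length~\cite{Kha79}.
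\end{proof}

\end{document}
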